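\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\jm}{\mathbf r}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\half}{\tfrac12}

\title[Distinction and base change for ladders]{Distinction and base change for ladder representations: a reduction to two segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. Gurevich, Ma and Mitra showed that a ladder representation of $\GL_n(E)$ is $\GL_n(F)$-distinguished, up to a fixed twist, exactly when it is a base change from the quasi-split unitary group. Their proof rests on Gurevich's classification of distinguished ladders. We give a short proof of both results. We show directly that a conjugate self-dual ladder with at least three segments is distinguished if and only if the ladder left after deleting its two outer segments is. No theorem on ladder representations or on distinguished standard modules is assumed. The same deletion gives a short proof of the criterion for products of mutually unlinked ladders.
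\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a quadratic extension $E/F$ of non-archimedean local fields of characteristic $0$, with Galois involution $\tau$. A smooth complex representation $\pi$ of $\GL_n(E)$ is \emph{distinguished} if it carries a non-zero $\GL_n(F)$-invariant linear form. It is \emph{conjugate self-dual} if it is isomorphic to $\pi^*=(\pi^\vee)^\tau$. Let $\omega$ be the quadratic character of $F^\times$ attached to $E/F$, and let $\chi$ be a character of $E^\times$ that extends it.

\subsection{Conjectures and earlier work}
Two conjectural descriptions of the irreducible distinguished representations have guided the subject. Jacquet's is in terms of conjugate self-duality. That of Flicker and Rallis is in terms of the stable and unstable base change maps from the quasi-split unitary group. Gurevich, Ma and Mitra \cite{GMM} showed that, on a single cuspidal line and up to a twist by $\chi$, the two descriptions are equivalent, fail in general, and hold for ladder representations.

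The difficult part of the last assertion is the classification of distinguished ladders, which \cite{GMM} quotes from Gurevich \cite{G}. We know of two proofs of this classification. For a ladder with $t$ segments, the proof in \cite{G} uses
\begin{itemize}
\item[(a)] a criterion for the distinction of standard modules, obtained by examining all $\GL_n(F)$-orbits on a flag variety with $t$ blocks;
\item[(b)] the description, due to Lapid and M\'inguez \cite{LM}, of the maximal submodule of the standard module of a ladder;
\item[(c)] their formula for the derivatives of a ladder.
\end{itemize}
Matringe's proof \cite{M2}, which also covers inner forms, keeps (a) and (b). It replaces (c) by a functional equation of intertwining periods, computed by a global method.

\subsection{Main Results}
\subsubsection{} Our purpose is a simpler proof of the following theorem, including the classification on which it rests.

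\begin{theorem}[{\cite[Theorem 1.6]{GMM}}]\label{t:intro}
For a ladder representation $\pi$ of $\GL_n(E)$ the following are equivalent:
\begin{enumerate}
\item $\pi$ or $\chi\pi$ is distinguished;
\item $\pi$ is a stable or an unstable base change.
\end{enumerate}
\end{theorem}

We prove it in the precise form of \cite[Theorem 6.7]{GMM}, which says which twists and which base change maps occur (Theorem \ref{t:main}).

\subsubsection{} The proof is an induction with the following step.

\begin{proposition}[Proposition \ref{p:reduction}]
A conjugate self-dual ladder representation $L(\Delta_1+\dots+\Delta_t)$ with $t\geq3$ is distinguished if and only if $L(\Delta_2+\dots+\Delta_{t-1})$ is distinguished.
\end{proposition}

The idea is to work with
\[
I=L(\Delta_1)\times L(\Delta_2+\dots+\Delta_t)
\]
in place of the standard module. Mackey theory for two blocks shows that $I$ is distinguished exactly when the shorter ladder is. We then make no attempt to push the invariant form down to the Langlands quotient. Some irreducible subquotient of $I$ is distinguished. It is conjugate self-dual, so it also occurs in $I^*$. A short count in the Grothendieck ring shows that the ladder is the only irreducible subquotient that $I$ and $I^*$ share.

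Only ladders with one or two segments remain, and none of (a), (b), (c) is assumed. The case of two segments also yields the rule of \cite{M1} that determines which twist of a square-integrable representation is distinguished, so we need not assume that rule either.

\subsubsection{} Segments can be deleted in the same way from multi-sets that are not ladders (Proposition \ref{p:truncate}). From this we deduce the criterion \cite[Proposition 7.3]{GMM} for a product of mutually unlinked proper ladders to be distinguished (Proposition \ref{p:unlinked}). Its original proof is a long analysis of orbits, based on the Jacquet modules of ladders computed in \cite{KL}.

\subsubsection{} Several ingredients come from earlier work. Constructing a form by \cite{BD} and showing that it vanishes on a submodule is the method of \cite{G}. The use of derivatives to exclude one twist follows \cite{K,AKT,G}; we need it only for two segments. Yang \cite{Y} studies linear periods of ladders by means of maximal parabolic subgroups. Lemma \ref{l:common} is a Grothendieck group version of (b), and its proof by removing the end of a segment is in the spirit of \cite{J,Mi,LM}. The computation with parameters in Lemma \ref{l:bc} is that of \cite{GMM}, included for completeness.

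\subsection{Structure of the Paper}
Notation is fixed in \S\ref{s:notation}, and \S\S\ref{s:gl}--\ref{s:prelim} state the results that we quote. The deletion of segments is carried out in \S\ref{s:delete}, and Theorem \ref{t:intro} is proved in \S\ref{s:ladders}. Products of ladders are treated in \S\ref{s:products}, which is not needed for Theorem \ref{t:intro}.

\section{General notation}\label{s:notation}

\subsubsection{} Put $G_n=\GL_n(E)$ and $\nu=|\det|_E$. All representations are smooth and of finite length, and a \emph{constituent} is an irreducible subquotient. The trivial representation of $G_0$ is written $1$ and counts as distinguished. A distinguished representation has a distinguished constituent, and a representation with a distinguished quotient is distinguished.

For $\epsilon\in\Z/2\Z$, call $\pi$ \emph{$\omega^\epsilon$-distinguished} if it has a non-zero linear form transforming under $\GL_n(F)$ by $\omega^\epsilon\circ\det$. Equivalently, $\chi^\epsilon\pi$ is distinguished. Note that $\chi^*=\chi$.

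\subsubsection{} Normalized parabolic induction is written $\times$, and $\pi^s$ is the product of $s$ copies of $\pi$. We have $(\pi_1\times\pi_2)^*\cong\pi_1^*\times\pi_2^*$. The sum $\cR$ of the Grothendieck groups of the $G_n$ is a commutative ring under $\times$.

For a representation $\pi$ of $G_n$, let $\jm(\pi)\in\cR\otimes\cR$ be the sum of its normalized Jacquet modules for the standard parabolic subgroups of type $(j,n-j)$, $0\leq j\leq n$. The map $\jm$ is a ring homomorphism \cite[\S1.7]{Z}. The irreducible representations $\alpha\otimes\beta$ occurring in $\jm(\pi)$ are called its \emph{terms}.

\section{Preliminaries on representations of $\GL_n$}\label{s:gl}

\subsection{Segments}
A \emph{cuspidal line} is a set $\{\nu^j\sigma:j\in\Z\}$ with $\sigma$ irreducible cuspidal. If the line is stable under $*$, then $\sigma^*\cong\nu^j\sigma$ for some $j$, and $\rho=\nu^{j/2}\sigma$ is conjugate self-dual. We therefore fix a conjugate self-dual cuspidal representation $\rho$, and identify $x\in\frac12\Z$ with $\nu^x\rho$. Twisting by $\chi$ merely replaces $\rho$ by $\chi\rho$. So an implication between distinction properties that is proved for all $\rho$ also holds for $\omega$-distinction.

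For $a,b\in\frac12\Z$ with $b-a\in\Z_{\geq0}$, let $[a,b]$ be the segment $\{a,a+1,\dots,b\}$, and let $\delta[a,b]$ be the irreducible quotient of $\nu^a\rho\times\dots\times\nu^b\rho$. We use the conventions
\[
\delta[a,a-1]=1,\qquad \delta[a,b]=0\quad\text{if }b<a-1.
\]
Put $[a,b]^*=[-b,-a]$, so that $\delta(\Delta)^*\cong\delta(\Delta^*)$. We order the segments in a line by
\[
[a',b']\leq[a,b]\iff a'\leq a\ \text{ and }\ b'\leq b.
\]
This partial order is reversed by $*$. The segment $[a',b']$ \emph{precedes} $[a,b]$ if $a'<a\leq b'+1$ and $b'<b$. Two segments are \emph{linked} if they lie in the same line and one precedes the other.

Unless stated otherwise, a multi-set of segments lies in one line. It is a \emph{ladder} if it has the form $[a_1,b_1]+\dots+[a_t,b_t]$ with $a_1>\dots>a_t$ and $b_1>\dots>b_t$. A ladder is \emph{proper} if consecutive segments are linked.

\subsection{The Langlands classification}
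We use the following standard facts; see \cite{BZ}, \cite[\S9]{Z} and \cite{R}. Facts (Z2) and (Z4) are the images of \cite[Propositions 8.5 and 4.6]{Z} under the Zelevinsky involution.

\begin{itemize}
\item[(Z1)] Write a multi-set as $\fm=\Delta_1+\dots+\Delta_t$, with no segment preceding a later one. Then $\delta(\Delta_1)\times\dots\times\delta(\Delta_t)$ has a unique irreducible quotient $L(\fm)$, which occurs in it with multiplicity one. It is also the unique irreducible submodule of the product in the reverse order. The representation $L(\fm)$ determines $\fm$, and $L(\fm)^*\cong L(\fm^*)$.

Consequently, if no segment of $\fm$ precedes a segment of $\fn$, then $L(\fm+\fn)$ is a quotient of $L(\fm)\times L(\fn)$ and a submodule of $L(\fn)\times L(\fm)$.

\item[(Z2)] If no segment of $\fm$ is linked to a segment of $\fn$, then $L(\fm)\times L(\fn)\cong L(\fm+\fn)$.

\item[(Z3)] $\jm(\delta[a,b])=\sum_{c=a}^{b+1}\delta[c,b]\otimes\delta[a,c-1]$.

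\item[(Z4)] For two segments, possibly empty, with $a>a'$ and $b>b'$, we have in $\cR$
\[
L([a,b]+[a',b'])=\delta[a,b]\,\delta[a',b']-\delta[a,b']\,\delta[a',b].
\]

\item[(Z5)] The sum $\cD\pi=\sum_{j\geq0}\pi^{(j)}$ of the Bernstein--Zelevinsky derivatives defines a ring endomorphism of $\cR$, and $\cD\delta[a,b]=\sum_{c=a}^{b+1}\delta[c,b]$.
\end{itemize}

We call $L(\fm)$ a (proper) \emph{ladder representation} if $\fm$ is a (proper) ladder. By (Z2), cutting a ladder between its unlinked consecutive segments writes $L(\fm)$ as a product of proper ladder representations.

\section{Preliminaries on distinction and the base change maps}\label{s:prelim}

\subsection{Distinction}
We quote five facts.
\begin{itemize}
\item[(D1)] An irreducible distinguished representation is conjugate self-dual \cite[Proposition 12]{F}.

\item[(D2)] If $\pi_1\times\pi_2$ is distinguished, then there are terms $\alpha\otimes\beta$ of $\jm(\pi_1)$ and $\beta^*\otimes\kappa$ of $\jm(\pi_2)$ with $\alpha$ and $\kappa$ distinguished. This is the geometric lemma for a maximal parabolic subgroup; see \cite[Proposition 20]{JLR} and \cite[\S2.1]{G}.

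\item[(D3)] If $\beta$ and $\kappa$ are irreducible and $\kappa$ is distinguished (possibly $\kappa=1$), then $\beta\times\kappa\times\beta^*$ is distinguished \cite[Theorem 2.8]{BD}.

\item[(D4)] If an irreducible representation $\pi$ of $G_n$, $n\geq1$, is distinguished, then $\nu^{1/2}\pi'$ is distinguished for some constituent $\pi'$ of some $\pi^{(j)}$, $1\leq j\leq n$ \cite[Lemma 2.4]{AKT}.

\item[(D5)] For each $b\in\frac12\Z_{\geq0}$ there is exactly one $e(b)\in\Z/2\Z$ such that $\delta[-b,b]$ is $\omega^{e(b)}$-distinguished (\cite[Theorem 7]{K}, \cite[Corollary 1.6]{AKT}).
\end{itemize}
As in \cite{GMM}, we attach to the line $\Z$ the invariant $\gamma=e(0)$, and to the line $\frac12+\Z$ the invariant $\gamma=e(0)+1$.

\begin{lemma}\label{l:end}
A product $\delta[c_1,b]\times\dots\times\delta[c_s,b]$ with all $c_i\leq b+1$ is irreducible. If it is distinguished, then every factor is $1$ or $\delta[-b,b]$.
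\end{lemma}
\begin{proof}
It is irreducible by (Z2). If it is distinguished, then by (D1) its non-empty segments are permuted by $*$. They all end at $b$, so they all begin at $-b$.
\end{proof}

\subsection{The two base change maps}
Fix $w_\tau\in W_F\setminus W_E$. A Langlands parameter $\phi$ of $G_n$ has \emph{parity} $\eta=\pm1$ if its space carries a non-degenerate bilinear form $B$ with
\[
B(\phi(w)x,\phi(w_\tau ww_\tau^{-1})y)=B(x,y),\qquad B(y,x)=\eta B(x,\phi(w_\tau^2)y)
\]
for all $w\in W_E\times\mathrm{SL}_2(\mathbb C)$. An irreducible representation of $G_n$ is a stable (respectively, unstable) base change if and only if its parameter has parity $(-1)^{n-1}$ (respectively, $(-1)^n$); see \cite[Theorem 8.1]{GGP} and \cite[Lemma 2.2.1]{Mo}. The Langlands correspondence commutes with $*$ \cite{HT}, so every base change is conjugate self-dual.

\begin{lemma}\label{l:bc}
Let $\fm=\fm^*$. Then $L(\fm)$ lies in the image of at least one base change map. If no segment of $\fm$ is fixed by $*$, it lies in both images. If exactly one is fixed, counting multiplicity, it lies in exactly one image, which depends only on the line.
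\end{lemma}
\begin{proof}
The parameter of $L(\fm)$ is the sum of the irreducible parameters $\phi_\Delta$ of the $\delta(\Delta)$, $\Delta\in\fm$. We apply the linear algebra of \cite[\S\S3--4]{GGP}. Each sum $\phi_\Delta\oplus\phi_{\Delta^*}$ has both parities. The parameter $\phi_{[-b,b]}$ is the tensor product of the parameter of $\rho$, of parity $\eta_0$ say, with the irreducible representation of $\mathrm{SL}_2(\mathbb C)$ of dimension $2b+1$. So it has parity $(-1)^{2b}\eta_0$, and no other by Schur's lemma. This sign depends only on the line, and the first two assertions follow.

In the last case, let $[-b,b]$ be the fixed segment. For any form $B$ as above, Schur's lemma makes $\phi_{[-b,b]}$ orthogonal to the other summands. Hence $B$ is non-degenerate on it, and $\eta=(-1)^{2b}\eta_0$. Finally, if $\rho$ is a representation of $G_d$, then $n\equiv(2b+1)d\pmod 2$. This too depends only on the line.
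\end{proof}

\section{Deleting a segment and its dual}\label{s:delete}

\subsection{A term of the Jacquet module}

\begin{lemma}\label{l:jacquet}
Let $\Gamma$ be a segment, put $\delta=\delta(\Gamma)$, and let $s\geq1$. Suppose that $\fn$ contains no segment $\leq\Gamma$.
\begin{enumerate}
\item $\jm(L(\fn))$ has no term of the form $\delta^s\otimes\kappa$.
\item $\jm(L(\fn)\times\delta^s)$ has exactly one term of this form, counting multiplicity. It is $\delta^s\otimes L(\fn)$, and it is a term of $\jm(L(\fn+s\Gamma))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Gamma=[c,d]$, and let $\alpha\otimes\beta$ be a term of $\jm(L(\fn))$ with $\alpha$ supported in $\Gamma$. By (Z3), the support of $\alpha$ is a union of upper pieces $[x,d']$ of segments $[c',d']\in\fn$. If such a piece contained $c$, we would have $c'\leq c$ and $d'\leq d$. So $c$ is not in the support of $\alpha$, which proves (1).

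For (2), expand $\jm(L(\fn))\,\jm(\delta)^s$. In a term $\delta^s\otimes\kappa$, all $s$ occurrences of $c$ on the left must come from $\jm(\delta)^s$. By (Z3), each factor $\jm(\delta)$ then contributes $\delta\otimes1$, and so $\jm(L(\fn))$ contributes $1\otimes L(\fn)$. The last assertion follows by Frobenius reciprocity from the embedding $L(\fn+s\Gamma)\hookrightarrow\delta^s\times L(\fn)$ of (Z1).
\end{proof}

\subsection{The deletion step}
For ladders only the case $s=1$ is needed.

\begin{proposition}\label{p:delete}
Let $\fm=\fm^*$, and let $\Delta=[a,b]$ be a segment of $\fm$ that is maximal for $\leq$, with $a+b>0$. Write $\fm=s\Delta+\fm'+s\Delta^*$ with $\Delta\notin\fm'$, and put
\[
I=\delta(\Delta)^s\times L(\fm'+s\Delta^*).
\]
Then $L(\fm)$ is a quotient of $I$, and $I$ is distinguished if and only if $L(\fm')$ is.
\end{proposition}
\begin{proof}
The first assertion follows from (Z1). Put $\beta=\delta(\Delta)^s$. Since $a>-b$, (Z3) and Lemma \ref{l:end} show that $1\otimes\beta$ is the only term of $\jm(\beta)$ with a distinguished first factor. So (D2) gives, for every representation $X$:
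\begin{equation}\label{e:test}
\beta\times X\text{ distinguished}\ \Longrightarrow\ \jm(X)\text{ has a term }\beta^*\otimes\kappa\text{ with }\kappa\text{ distinguished}.
\end{equation}
The segment $\Delta^*$ is minimal in $\fm$, so (Z1) gives an exact sequence
\[
0\to K\to L(\fm')\times\beta^*\to L(\fm'+s\Delta^*)\to0.
\]
By Lemma \ref{l:jacquet}(2), $\jm(K)$ has no term $\beta^*\otimes\kappa$, and the only such term for the quotient has $\kappa=L(\fm')$. Hence, by \eqref{e:test}, $\beta\times K$ is never distinguished, and $I$ is distinguished only if $L(\fm')$ is.

Conversely, if $L(\fm')$ is distinguished, (D3) gives a non-zero invariant form on $\beta\times L(\fm')\times\beta^*$. It vanishes on $\beta\times K$, and so descends to $I$.
\end{proof}

\section{Distinction and base change for ladders}\label{s:ladders}

\subsection{Reduction to the middle segments}
In the next lemma only, a ladder may contain empty segments $[a_i,a_i-1]$. They are ignored in forming $L(\fm)$.

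\begin{lemma}\label{l:common}
Let $\fm=\Delta_1+\dots+\Delta_t$ be a ladder with $t\geq2$. Put $\delta_i=\delta(\Delta_i)$ and
\[
T_j=\delta_1\times\dots\times\delta_{j-1}\times L(\Delta_j+\Delta_{j+1})\times\delta_{j+2}\times\dots\times\delta_t\qquad(1\leq j<t).
\]
If $\pi$ is a constituent of every $T_j$, then $\pi\cong L(\fm)$.
\end{lemma}
\begin{proof}
Write $\Delta_i=[a_i,b_i]$ and $S=\delta_1\times\dots\times\delta_t$. Both $\pi$ and $L(\fm)$ are constituents of $S$. We use induction on the total length of the segments, the case $S=1$ being trivial.

For $X\in\cR$, let $\partial_xX\in\cR$ be the coefficient of $\nu^x\rho$ in the first factor of $\jm(X)$. Since $\jm$ is multiplicative and $\rho$ is cuspidal, $\partial_x$ is a derivation. It sends representations to non-negative combinations of irreducibles. By (Z3), $\partial_x\delta[a,b]$ is $\delta[a,b-1]$ if $x=b$, and $0$ otherwise. This remains true when $b<a$.

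Choose $x$ with $\partial_x\pi\neq0$. Then $\partial_xS\neq0$, so $x=b_i$ for some non-empty $\Delta_i$. By (Z4), $\partial_xS$ and $\partial_xT_j$ are obtained from the expressions for $S$ and $T_j$ by substituting $b_i-1$ for $b_i$. If $i<t$ and $b_i-1=b_{i+1}$, the two products in (Z4) cancel and $\partial_xT_i=0$, which is impossible. So the substitution turns $\fm$ into a ladder $\fm^-$. By induction, every constituent of $\partial_x\pi$ is $L(\fm^-)$.

We have just seen that $x>b_j+1$ for all $j>i$, so $\nu^x\rho$ commutes with these $\delta_j$ by (Z2). The embeddings
\[
L(\fm)\hookrightarrow\delta_t\times\dots\times\delta_1,\qquad \delta_i\hookrightarrow\nu^x\rho\times\delta[a_i,b_i-1]
\]
therefore embed $L(\fm)$ in a product that begins with $\nu^x\rho$. Thus $\partial_xL(\fm)\neq0$. Each $T_j$ is a non-zero quotient of $S$, so it has $L(\fm)$ as a quotient. Hence the previous paragraph applies to $L(\fm)$ as well, and $L(\fm^-)$ occurs in both $\partial_x\pi$ and $\partial_xL(\fm)$. By (Z1) it occurs only once in $\partial_xS$. So $\pi\cong L(\fm)$.
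\end{proof}

\begin{proposition}\label{p:reduction}
Let $\fm=\Delta_1+\dots+\Delta_t$ be a ladder with $\fm=\fm^*$ and $t\geq3$. Then $L(\fm)$ is distinguished if and only if $L(\Delta_2+\dots+\Delta_{t-1})$ is.
\end{proposition}
\begin{proof}
We have $\Delta_i^*=\Delta_{t+1-i}$, so $\Delta_1=[a_1,b_1]$ satisfies $a_1+b_1=a_1-a_t>0$. By Proposition \ref{p:delete}, it is enough to show that the only possible distinguished constituent $\pi$ of
\[
I=\delta(\Delta_1)\times L(\Delta_2+\dots+\Delta_t)
\]
is $L(\fm)$. By (D1), $\pi$ is also a constituent of $I^*$, and hence of
\[
I'=L(\Delta_1+\dots+\Delta_{t-1})\times\delta(\Delta_t).
\]
By (Z1), $I$ is a quotient of $T_j$ for $j\geq2$. Since $t\geq3$, $I'$ is a quotient of $T_1$. Lemma \ref{l:common} gives $\pi\cong L(\fm)$.
\end{proof}

\subsection{Ladders with one or two segments}
Let $\Delta=[a,b]$ be preceded by $\Delta^*$, that is, $-b<a\leq\frac12$. Put $\lambda=L(\Delta+\Delta^*)$. By (Z4),
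\begin{equation}\label{e:two}
\lambda=\delta[a,b]\,\delta[-b,-a]-\delta[-b,b]\,\delta[a,-a].
\end{equation}
The exponents $p,q$ below are included for use in \S\ref{s:products}. For ladders, $p=q=0$ suffices.

\begin{lemma}\label{l:two}
\begin{enumerate}
\item If $\delta[-b,b]$ is not distinguished, then $\lambda$ is distinguished.
\item If $\pi=\delta[-b,b]^p\times\lambda\times\delta[a,-a]^q$ is distinguished for some $p,q\geq0$, then $\delta[a-\frac12,\frac12-a]$ is distinguished.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (D3) and \eqref{e:two}, one of the irreducible representations $\lambda$ and $\delta[-b,b]\times\delta[a,-a]$ is distinguished. Suppose the second is, and apply (D2). Lemma \ref{l:end} and the hypothesis force $\alpha=1$ and $\beta=\delta[-b,b]$. But $[a,-a]$ is shorter than $[-b,b]$, so $\jm(\delta[a,-a])$ has no term $\beta^*\otimes\kappa$.

(2) The representation $\pi$ is irreducible by (Z2). Let $\pi'$ be given by (D4). The support of $\nu^{1/2}\pi'$ is symmetric by (D1), and does not contain $-b-\frac12$. So $b$ is not in the support of $\pi'$. We may therefore compute $\cD\pi$ modulo the ideal of $\cR$ spanned by the irreducibles whose support contains $b$. There $\cD\delta[c,b]\equiv1$ for all $c\leq b$, so \eqref{e:two} and (Z5) give
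\[
\cD\pi\equiv\Big(\sum_{c=-b}^{a-1}\delta[c,-a]\Big)\Big(\sum_{c=a}^{1-a}\delta[c,-a]\Big)^q.
\]
Thus $\nu^{1/2}\pi'$ is a product of factors $\delta[c+\frac12,\frac12-a]$. The first factor is not $1$, because $c\leq a-1\leq-a$. By Lemma \ref{l:end} it has $c=a-1$, and the other factors, which have $c\geq a$, equal $1$. Hence $\nu^{1/2}\pi'=\delta[a-\frac12,\frac12-a]$.
\end{proof}

\begin{corollary}\label{c:small}
The representation $\lambda$ is $\omega^\epsilon$-distinguished for exactly one $\epsilon$, namely
\[
\epsilon=e(b)+1=e(\half-a).
\]
Moreover, for every $b\in\frac12\Z_{\geq0}$, $e(b)$ is the invariant $\gamma$ of the line containing $b$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{l:two} to $\rho$ and to $\chi\rho$. By (1), $\lambda$ is $\omega^{e(b)+1}$-distinguished. By (2), it can be $\omega^\epsilon$-distinguished only for $\epsilon=e(\frac12-a)$. This is the first assertion. Taking $a=1-b$ gives $e(b)=e(b-\frac12)+1$ for all $b\geq\frac12$, so $e(b)=e(0)+2b$.
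\end{proof}

\subsection{The theorem for ladders}
The following statement contains Theorem \ref{t:intro} and all three parts of \cite[Theorem 6.7]{GMM}.

\begin{theorem}\label{t:main}
Let $\pi$ be a ladder representation with $t$ segments, and let $k$ be the number of its proper ladder factors. If $\pi\not\cong\pi^*$, then $\pi$ is neither distinguished nor $\omega$-distinguished, and lies in the image of neither base change map. If $\pi\cong\pi^*$, and $\gamma$ is the invariant of its line, then exactly one of the following holds.
\begin{enumerate}
\item $k$ and $t$ are even. Then $\pi$ is both distinguished and $\omega$-distinguished, and lies in both images.
\item $k$ is odd and $t$ is even. Then $\pi$ is $\omega^{\gamma+1}$-distinguished but not $\omega^{\gamma}$-distinguished, and lies in both images.
\item $k$ and $t$ are odd. Then $\pi$ is $\omega^{\gamma}$-distinguished but not $\omega^{\gamma+1}$-distinguished. It lies in exactly one image, which is determined by the line.
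\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from (D1) and the conjugate self-duality of base changes. Let $\pi=L(\Delta_1+\dots+\Delta_t)\cong\pi^*$, so that $\Delta_i^*=\Delta_{t+1-i}$. The assertions on base change follow from Lemma \ref{l:bc}.

There are $k-1$ indices $i$ for which $\Delta_i$ and $\Delta_{i+1}$ are unlinked, and they are permuted by $i\mapsto t-i$. So $k$ is even exactly when $t$ is even and the two middle segments are unlinked.

By Proposition \ref{p:reduction}, applied repeatedly for $\rho$ and $\chi\rho$, we may replace $\pi$ by the ladder formed by its one or two middle segments. In case (1) this is $\delta(\Delta)\times\delta(\Delta)^*$, and (D3) applies to it and to its twist by $\chi$. Cases (2) and (3) follow from Corollary \ref{c:small} and (D5).
\end{proof}

\section{The case of products of ladders}\label{s:products}

\subsection{Truncation of a multi-set}

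\begin{proposition}\label{p:truncate}
Suppose that $L(\fm)$ is distinguished, and let $\Delta=[a,b]\in\fm$ with $a+b\geq0$. Let $\fn$ consist of the segments $\Gamma\in\fm$ with $\Delta^*\leq\Gamma\leq\Delta$, taken with their multiplicities. Then $L(\fn)$ is distinguished.
\end{proposition}
\begin{proof}
Both $\fm$ and $\fn$ are stable under $*$, and $\Delta\in\fn$. Suppose that $\fm\neq\fn$. Then there is a segment $\Gamma=[c,d]$ of $\fm$, outside $\fn$, with $c+d\geq0$. We have $\Gamma\not\leq\Delta$, since otherwise $\Delta^*\leq\Gamma^*\leq\Gamma\leq\Delta$. The conditions $c+d\geq0$ and $\Gamma\not\leq\Delta$ persist when $\Gamma$ increases, so we may take $\Gamma$ maximal in $\fm$.

Let $\fm'$ be obtained by deleting all copies of $\Gamma$ and $\Gamma^*$. By induction it is enough to show that $L(\fm')$ is distinguished. If $c+d>0$, this follows from Proposition \ref{p:delete}. If $c+d=0$, then $\Gamma=\Gamma^*$ is also minimal, and $L(\fm)\cong\delta(\Gamma)^s\times L(\fm')$ for some $s$. Apply (D2) to this product. By (Z3) and Lemma \ref{l:end}, $\beta$ is a power of $\delta(\Gamma)$. By Lemma \ref{l:jacquet}(1), $\beta=1$. So $\kappa=L(\fm')$ is distinguished.
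\end{proof}

\subsection{The mutually unlinked case}
We need one more fact: a product of distinguished representations is distinguished \cite[Proposition 26]{F1}.

\begin{proposition}[{\cite[Proposition 7.3]{GMM}}]\label{p:unlinked}
Let $\pi_i=L(\fm_i)$, $1\leq i\leq k$, be proper ladder representations on arbitrary cuspidal lines. Suppose that no segment of $\fm_i$ is linked to a segment of $\fm_j$ for $i\neq j$. Then $\pi=\pi_1\times\dots\times\pi_k$ is distinguished if and only if there is an involution $w$ of $\{1,\dots,k\}$ such that $\pi_{w(i)}\cong\pi_i^*$ for all $i$, and $\pi_i$ is distinguished whenever $w(i)=i$.
\end{proposition}
\begin{proof}
By (Z2), the factors commute and $\pi=L(\fm)$ with $\fm=\sum\fm_i$. If $w$ exists, the product of the factors fixed by $w$ is distinguished, and (D3) adds the others in pairs.

Conversely, let $\pi$ be distinguished, so that $\fm=\fm^*$. Form the graph whose vertices are the segments of $\fm$, with multiplicity, and whose edges join linked segments. Its connected components are the $\fm_i$, so $*$ permutes them. It remains to show that a conjugate self-dual $\pi_i$ that occurs an odd number of times in the list is distinguished.

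Write $\pi=\pi'\times\pi''$, where $\pi'$ collects the factors on the line of $\pi_i$. This line is stable under $*$, so in (D2) we must have $\beta=1$, and $\pi'$ is distinguished. We may thus assume that $\fm$ lies in one line. Let $\Delta=[a,b]$ be the middle segment of $\fm_i$, or the greater of its two middle segments. Let $\fn$ be as in Proposition \ref{p:truncate}, so that $L(\fn)$ is distinguished. By Proposition \ref{p:reduction}, we need only show that $\delta(\Delta)$, respectively $L(\Delta+\Delta^*)$, is distinguished.

\emph{One middle segment.} Here $\Delta=\Delta^*$ and $\fn=s\Delta$. If $\Delta$ also lies in $\fm_j$ with $j\neq i$, then $\fm_i=\fm_j=\Delta$, since a neighbour of $\Delta$ in either ladder would be linked to the other copy. So $s$ is the number of occurrences of $\pi_i$, which is odd. Suppose that $\delta=\delta(\Delta)$ is not distinguished, so that $s\geq3$, and apply (D2) to $\delta\times\delta^{s-1}$. Lemma \ref{l:end} gives $\alpha=1$ and $\beta=\delta$, and then (Z3) gives $\kappa=\delta^{s-2}$. So $\delta^{s-2}$ is distinguished. Repeating this, we reach $s=1$, a contradiction.

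\emph{Two middle segments.} Apart from $\Delta$ and $\Delta^*$, a segment $[c,d]$ of $\fn$ comes from some $\fm_j$ with $j\neq i$. It satisfies
\[
-b\leq c\leq a\leq 1-a,\qquad a-1\leq-a\leq d\leq b.
\]
It does not precede $\Delta$, so $c=a$ or $d=b$. It is not preceded by $\Delta^*$, so $c=-b$ or $d=-a$. Since $a\neq-b$, it is $[a,-a]$ or $[-b,b]$. By (Z2), $L(\fn)$ therefore has the form considered in Lemma \ref{l:two}(2), and so $e(\frac12-a)=0$. By Corollary \ref{c:small}, $L(\Delta+\Delta^*)$ is distinguished.
\end{proof}

\begin{remark}
The statement in \cite{GMM} calls $w$ a permutation, while the proof there treats it as an involution. The latter reading is necessary. If $\delta=\delta[-b,b]$ is not distinguished, we have just seen that $\delta^3$ is not distinguished either, although a $3$-cycle satisfies both conditions.
\end{remark}

\begin{thebibliography}{GMM}

\bibitem[AKT]{AKT} U. K. Anandavardhanan, A. C. Kable and R. Tandon, \emph{Distinguished representations and poles of twisted tensor $L$-functions}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2875--2883.

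\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[BD]{BD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier \textbf{58} (2008), 213--261.

\bibitem[F]{F} Y. Z. Flicker, \emph{On distinguished representations}, J. Reine Angew. Math. \textbf{418} (1991), 139--172.

\bibitem[F1]{F1} Y. Z. Flicker, \emph{Distinguished representations and a Fourier summation formula}, Bull. Soc. Math. France \textbf{120} (1992), 413--465.

\bibitem[GGP]{GGP} W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012), 1--109.

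\bibitem[G]{G} M. Gurevich, \emph{On a local conjecture of Jacquet, ladder representations and standard modules}, Math. Z. \textbf{281} (2015), 1111--1127; arXiv:1411.2420.

\bibitem[GMM]{GMM} M. Gurevich, J.-J. Ma and A. Mitra, \emph{On two questions concerning representations distinguished by the Galois involution}, arXiv:1609.03155.

\bibitem[HT]{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. \textbf{151}, Princeton University Press, 2001.

\bibitem[JLR]{JLR} H. Jacquet, E. Lapid and J. Rogawski, \emph{Periods of automorphic forms}, J. Amer. Math. Soc. \textbf{12} (1999), 173--240.

\bibitem[J]{J} C. Jantzen, \emph{Jacquet modules of $p$-adic general linear groups}, Represent. Theory \textbf{11} (2007), 45--83.

\bibitem[K]{K} A. C. Kable, \emph{Asai $L$-functions and Jacquet's conjecture}, Amer. J. Math. \textbf{126} (2004), 789--820.

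\bibitem[KL]{KL} A. Kret and E. Lapid, \emph{Jacquet modules of ladder representations}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 937--940.

\bibitem[LM]{LM} E. Lapid and A. M\'inguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. \textbf{136} (2014), 111--142.

\bibitem[M1]{M1} N. Matringe, \emph{Conjectures about distinction and local Asai $L$-functions}, Int. Math. Res. Not. IMRN (2009), no.~9, 1699--1741.

\bibitem[M2]{M2} N. Matringe, \emph{Gamma factors of intertwining periods and distinction for inner forms of $\GL(n)$}, arXiv:1709.00987.

\bibitem[Mi]{Mi} A. M\'inguez, \emph{Sur l'irr\'eductibilit\'e d'une induite parabolique}, J. Reine Angew. Math. \textbf{629} (2009), 107--131.

\bibitem[Mo]{Mo} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015), no.~1108.

\bibitem[R]{R} F. Rodier, \emph{Repr\'esentations de $\GL(n,k)$ o\`u $k$ est un corps $p$-adique}, S\'eminaire Bourbaki, Ast\'erisque \textbf{92--93} (1982), 201--218.

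\bibitem[Y]{Y} C. Yang, \emph{Linear periods for unitary representations}, Math. Z. \textbf{302} (2022).

\bibitem[Z]{Z} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
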